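\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\tO}{\widetilde{\mathrm O}}
\newcommand{\OO}{\mathrm O}
\newcommand{\oo}{\mathrm o}
\newcommand{\OP}{\mathrm O_{\mathbb P}}
\newcommand{\oP}{\mathrm o_{\mathbb P}}
\newcommand{\bbf}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bF}{\mathbf F}
\newcommand{\bet}{\bm\eta}
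\newcommand{\oH}{\overline H}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\title{A martingale proof of the central limit theorem for\\ outlier sample canonical correlation coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yang's central limit theorem for the outlier sample canonical correlation coefficients of two high-dimensional random vectors that share a signal of finite rank. The proof allows arbitrary bounded loading matrices and near-degenerate outliers, and it needs only $4+\e$ moments. We start from a deterministic matrix and exchange it, in $n$ equal portions, for the $n$ samples. Along this interpolation the inverse matrix is a martingale up to a negligible drift, and its quadratic variation is governed by a $2\times2$ Riccati equation. The theorem then follows from the martingale central limit theorem. We use no local law, no prior bound on eigenvalues, and no comparison with Gaussian matrices.
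\end{abstract}

\section{Introduction}

Canonical correlation analysis, introduced by Hotelling \cite{Hotelling}, describes the linear dependence between two random vectors by a sequence of correlation coefficients. We study it for the model
\begin{equation}\label{model}
\wt{\mathbf x}=\mathbf x+A\mathbf z\in\R^p,\qquad \wt{\mathbf y}=\mathbf y+B\mathbf z\in\R^q .
\end{equation}
Here the noise vectors $\mathbf x,\mathbf y$ and the signal $\mathbf z\in\R^r$ are independent, each with i.i.d.\ standardized entries, and $A,B$ are deterministic. The squared population canonical correlations $t_1\ge\dots\ge t_r$ are the squares of the $r$ largest singular values of $(I+AA^\top)^{-1/2}AB^\top(I+BB^\top)^{-1/2}$. Let the columns of $\mathcal X$ and $\mathcal Y$ be $n$ independent samples of $(\wt{\mathbf x},\wt{\mathbf y})$, divided by $\sqrt n$. The sample counterparts of the $t_i$ are the eigenvalues $\wt\lambda_1\ge\wt\lambda_2\ge\cdots$ of the sample canonical correlation (SCC) matrix
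\[
\mathcal C_{\mathcal X\mathcal Y}:=(\mathcal X\mathcal X^\top)^{-1/2}\mathcal X\mathcal Y^\top(\mathcal Y\mathcal Y^\top)^{-1}\mathcal Y\mathcal X^\top(\mathcal X\mathcal X^\top)^{-1/2}.
\]
We consider the regime in which $r$ is bounded, while $c_1:=p/n$ and $c_2:=q/n$ are of order one.

\medskip
\noindent{\bf Related work.} For independent Gaussian vectors, Wachter \cite{Wachter} found the limiting spectral distribution of the SCC matrix, and Johnstone \cite{Johnstone} proved the Tracy--Widom law at its edge. Bao, Hu, Pan and Zhou \cite{BHPZ} treated Gaussian vectors with correlations of finite rank. A route through noncentral Fisher matrices is developed in \cite{BHHJZ,HZBH}. For Gaussian data, the fluctuations of the canonical variables and directions are obtained in \cite{BG,PZH}. The model \eqref{model} with general entries is the subject of a series of three papers. Yang \cite{YangLocal} proved a local law in the null case. Ma and Yang \cite{MY} located the outliers and proved the Tracy--Widom law for the first non-outliers. Finally, Yang \cite{Yang} found the limiting distribution of the outliers.

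\medskip
\noindent{\bf BBP transition.} These works exhibit a transition of the type discovered in \cite{BBP}. Set
\begin{equation}\label{tc}
\wh c_\alpha:=\frac{c_\alpha}{1-c_\alpha},\qquad t_c:=\sqrt{\wh c_1\wh c_2},\qquad \theta(t):=t\Big(1-c_1+\frac{c_1}t\Big)\Big(1-c_2+\frac{c_2}t\Big).
\end{equation}
When $t_i<t_c$, the eigenvalue $\wt\lambda_i$ stays at the edge $\theta(t_c)$ of the bulk. When $t_i>t_c$, it is an outlier near $\theta(t_i)$ and fluctuates on the scale $n^{-1/2}$. The main theorem of \cite{Yang} says that a cluster of outliers behaves like the spectrum of a small Gaussian matrix, whose covariance involves $A$, $B$ and the fourth cumulants of the entries. We know of no other proof of that theorem in its full generality.

\medskip
\noindent{\bf Main results and basic ideas.} We prove the theorem of \cite{Yang} from textbook tools, assuming only $4+\e$ moments (Theorem \ref{main}). The number of $\wt\lambda_i$ above a given level equals the number of negative eigenvalues of a matrix $H$ that is a sum of $n$ independent terms of rank two. We join $H$ to its deterministic equivalent by a path along which one sample is added at each step. A single lemma, proved with the Woodbury formula, describes the effect of one step on the inverse matrix. Summing over the steps gives the invertibility of the matrices on the path, the location of the outliers, and their Gaussian fluctuations.

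Several of the ideas have precedents. The path is a discrete version of the characteristic flow, along which a resolvent is approximately a martingale; see von Soosten and Warzel \cite{vSW}, and see \cite{MM} for a continuous flow for sample covariance matrices. Keeping the spectrum away from a moving barrier during low-rank updates, by monitoring a trace of the resolvent, is the method of Batson, Spielman and Srivastava \cite{BSS}. It was applied to random samples in \cite{SV,CT}. Traces of high powers of the resolvent are used to locate the spectrum in \cite{BBvH}; see also \cite{WLZ}. Martingales indexed by the samples are classical in this subject \cite{BS}. The usual one is the Doob martingale of the final resolvent, whereas ours is the interpolating resolvent itself. The formulation in terms of clusters comes from Knowles and Yin \cite{KY} and Yang \cite{Yang}.

\medskip
\noindent{\bf Organization.} Section \ref{sec_main} states the theorem and compares it with \cite{Yang}. Section \ref{sec_over} outlines the argument. Section \ref{sec_int} defines the interpolation and deduces the theorem from a CLT for the resolvent, Proposition \ref{clt}. That proposition is proved in Section \ref{sec_clt} from the one-step estimate, Lemma \ref{step}, which is proved in Section \ref{sec_step}.

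\medskip
\noindent{\bf Conventions.} Throughout, $n$ is large, and $c,C$ denote positive constants independent of $n$. We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_1$ and $\|\cdot\|_{\max}$ for the operator, Frobenius, trace and entrywise maximum norms. The norm $\|\cdot\|_{L^m}$ of a random matrix is that of its operator norm. For a symmetric matrix $Q$, we denote by $\mu_i(Q)$ its $i$-th largest eigenvalue and by $Q_{[\gamma]}$ its principal submatrix on an index set $\gamma$. The indices $\alpha,\beta$ range over $\{1,2\}$. The symbols $\OP$ and $\oP$ have their usual meanings, and ``w.h.p.'' means with probability $1-\oo(1)$. A quantity that is defined only w.h.p.\ is set to zero elsewhere.

\section{The model and main results}\label{sec_main}

\subsection{The model}

All the data of the model, including the laws of the entries, may depend on $n$.

\begin{assumption}\label{assm}
There are constants $\tau,c_0,C_0>0$ such that the following hold.
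\begin{itemize}
\item[(i)] The vectors $\mathbf x,\mathbf y,\mathbf z$ are independent. Each has real i.i.d.\ entries with mean $0$, variance $1$, and absolute moment of order $4+c_0$ at most $C_0$.
\item[(ii)] $\tau\le c_2\le c_1$ and $c_1+c_2\le1-\tau$.
\item[(iii)] $r$, $\|A\|$ and $\|B\|$ are at most $C_0$.
\end{itemize}
\end{assumption}

Let $\kappa_x:=\E x_1^4-3$, $\kappa_y:=\E y_1^4-3$ and $\kappa_z:=\E z_1^4-3$. Take singular value decompositions $A=\mathbf U_a\Sigma_a\mathbf V_a^\top$ and $B=\mathbf U_b\Sigma_b\mathbf V_b^\top$, with $\Sigma_a,\Sigma_b$ of size $r\times r$. Choose $r\times r$ orthogonal matrices $\mathcal O,\wt{\mathcal O}$ such that
\begin{equation}\label{svd}
\Sigma_a(I+\Sigma_a^2)^{-1/2}\,\mathbf V_a^\top\mathbf V_b\,\Sigma_b(I+\Sigma_b^2)^{-1/2}=\mathcal O\,\mathcal T^{1/2}\,\wt{\mathcal O}^\top,\qquad \mathcal T:=\diag(t_1,\dots,t_r).
\end{equation}
We set
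\[
\mathcal U:=\mathbf U_a(I+\Sigma_a^2)^{-1/2}\mathcal O,\qquad \mathcal V:=\mathbf U_b(I+\Sigma_b^2)^{-1/2}\wt{\mathcal O},\qquad \mathcal A:=A^\top\mathcal U,\qquad \mathcal B:=B^\top\mathcal V .
\]
These four matrices have norm at most one. By \eqref{svd} and Assumption \ref{assm}(iii), we have $t_1\le1-c$.

\subsection{The main results}

\begin{definition}\label{cluster}
Fix constants $\delta_l>0$ and $0<\delta<1/4$. Let $l$ be an index with
\begin{equation}\label{super}
t_c+\delta_l\le t_l\le1-\delta_l .
\end{equation}
Join $i,j\in\{1,\dots,r\}$ whenever $|t_i-t_j|\le n^{-1/2+\delta}$. The cluster $\gamma=\gamma(l)$ is the connected component of $l$.
\end{definition}

The cluster consists of consecutive indices, and $|t_i-t_l|\le rn^{-1/2+\delta}$ for $i\in\gamma$. After splitting the sequence of $n$ into finitely many subsequences, we may regard $r$ and $\gamma$ as independent of $n$. Put
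\[
\theta_l:=\theta(t_l),\qquad a(t):=\theta'(t)=\frac{(1-c_1)(1-c_2)}{t^2}(t^2-t_c^2).
\]
Let $\Upsilon$ be a centered symmetric Gaussian matrix indexed by $\gamma$, with $\E\Upsilon_{ij}\Upsilon_{i'j'}=C_{ij,i'j'}$, where
\begin{align}
C_{ij,i'j'}:={}&\frac{(1-t_l)^2t_l^2}{t_l^2-t_c^2}(2t_l+\wh c_1+\wh c_2)(\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'})+\kappa_z\sum_k\mathcal W_{k,ij}\mathcal W_{k,i'j'}\nonumber\\
&+t_l^2\kappa_x\sum_k\mathcal U_{ki}\mathcal U_{kj}\mathcal U_{ki'}\mathcal U_{kj'}+t_l^2\kappa_y\sum_k\mathcal V_{ki}\mathcal V_{kj}\mathcal V_{ki'}\mathcal V_{kj'},\label{cov}\\
\mathcal W_{k,ij}:={}&t_l(\mathcal A_{ki}\mathcal A_{kj}+\mathcal B_{ki}\mathcal B_{kj})-\sqrt{t_l}\,(\mathcal A_{ki}\mathcal B_{kj}+\mathcal B_{ki}\mathcal A_{kj}).\nonumber
\end{align}
These numbers are bounded. Section \ref{sec_var} shows that they form a nondegenerate covariance for large $n$.

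\begin{theorem}\label{main}
Suppose that Assumption \ref{assm} and \eqref{super} hold. Then the SCC matrix is well defined w.h.p. Let $\bm\zeta:=(\sqrt n(\wt\lambda_i-\theta_l))_{i\in\gamma}$, and let $\bm\xi$ list, in decreasing order, the eigenvalues of
\begin{equation}\label{limit}
a(t_l)\big\{\sqrt n\,(\mathcal T-t_l)_{[\gamma]}+\Upsilon\big\}.
\end{equation}
Then, for every bounded uniformly continuous $f:\R^{|\gamma|}\to\R$,
\begin{equation}\label{conv}
\E f(\bm\zeta)-\E f(\bm\xi)\to0 .
\end{equation}
If the vector of rescaled gaps $\bar{\bm\xi}:=(a(t_l)\sqrt n(t_i-t_l))_{i\in\gamma}$ is bounded, then \eqref{conv} holds for every bounded continuous $f$. In all cases, $\E f(\bm\zeta-\bar{\bm\xi})-\E f(\bm\xi-\bar{\bm\xi})\to0$ for every bounded continuous $f$.
\end{theorem}

\subsection{Relation with Yang's theorems}

Theorem 2.3 of \cite{Yang} treats near-degenerate clusters, for a small constant $\delta$, when all moments are bounded. Theorem 2.4 of \cite{Yang} assumes $8+c_0$ moments for $\mathbf x,\mathbf y$ and $4+c_0$ moments for $\mathbf z$, but it requires the cluster to be exactly degenerate and at a fixed distance from the other $t_i$. Theorem \ref{main} covers both settings, with the same limit.

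One point of wording differs. Theorem 2.3 of \cite{Yang} states \eqref{conv} for all bounded continuous $f$, even if $\bar{\bm\xi}$ is unbounded. In that case the laws escape to infinity, and the statement is false without recentering or a condition such as uniform continuity. To see this, take Rademacher entries, $r=l=2$ and $t_1=t_2+n^{-1/2+\delta}$. W.h.p., both $\zeta_1$ and $\xi_1$ lie in $I_n:=(\bar\xi_1/2,2\bar\xi_1)$. These intervals tend to infinity and are disjoint along a sparse subsequence. The variable $\zeta_1$ takes finitely many values, whereas $\xi_1$ has no atoms. Hence there is a continuous $f_n:\R\to[0,1]$, supported in $I_n$ and equal to $1$ at all the values of $\zeta_1$ in $I_n$, with $\E f_n(\xi_1)\le1/n$. The sum of the $f_n$ over the subsequence is bounded and continuous, and it violates \eqref{conv}.

The proof in \cite{Yang} starts from the local laws, the eigenvalue rigidity and the outlier bounds of \cite{YangLocal,MY}. It then establishes a local law for products of two resolvents, a CLT in the Gaussian case, an extension to partly Gaussian matrices, and two comparison theorems. None of these is used below. Apart from elementary linear algebra and Gronwall's inequality, our inputs are the four facts in Lemma \ref{tools}.

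\section{Overview of the proof}\label{sec_over}

After whitening, write the $k$-th sample as a $(p+q)\times2$ matrix $W_k$, with the $x$-part in the first column and the $y$-part in the second. For a suitable $2\times2$ matrix $J=J(t)$, the negative eigenvalues of $H=n^{-1}\sum_kW_kJW_k^\top$ count the $\wt\lambda_i$ above $\theta(t)$.

Suppose that a matrix has inverse $G$, and that we add the term $n^{-1}WJW^\top$ of a fresh sample to it. The inverse changes by
\[
-n^{-1}GW\big(J^{-1}+n^{-1}W^\top GW\big)^{-1}W^\top G .
\]
If $n^{-1}W^\top GW$ is close to a deterministic matrix $M$, this is close to $-n^{-1}GWNW^\top G$, where $N=(J^{-1}+M)^{-1}$. We cancel its mean by subtracting $n^{-1}\oH$ at the same time, where $\oH=\E WNW^\top$. The inverse then has almost no drift. Consequently its normalized block traces hardly move, and the same $M$ works at the next step. After $n$ steps, $\oH$ has been exchanged for $H$. Since $\oH$ is singular when $t=t_l$, we add a fixed matrix of rank at most $r$ to the whole path and remove it at the end by a Schur complement.

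The size of the increments is measured by the four normalized traces $n^{-1}\tr P_\alpha GP_\beta G$, where $P_1,P_2$ are the two block projections. They follow a Riccati equation, whose solution stays finite up to the last step because $t>t_c$. While they are bounded, $\E\tr G^d$ grows by only a bounded factor for each fixed $d$, and this keeps $\|G\|$ below any fixed power of $n$. The same Riccati equation gives the first term of \eqref{cov}. The cumulant terms depend only on the starting point of the path.

\section{Interpolation method and resolvents}\label{sec_int}

\subsection{Standard tools}

\begin{lemma}\label{tools}
Let $m\ge2$ be fixed.
\begin{itemize}
\item[(a)] {\rm(\cite[Lemma B.26]{BS}.)} Let $\bet$ have independent real entries with mean $0$, variance $1$ and bounded absolute moments of order $2m$. Then $\|\bet^\top Q\bet-\tr Q\|_{L^m}\le C\|Q\|_F$ for every deterministic $Q$.
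\item[(b)] {\rm(Doob and Burkholder, \cite[Chapter 2]{HH}.)} Martingale differences $X_k$ satisfy
\[
\Big\|\max_k\Big|\sum_{j\le k}X_j\Big|\Big\|_{L^m}\le C\Big(\sum_k\|X_k\|_{L^m}^2\Big)^{1/2}.
\]
\item[(c)] {\rm(Martingale CLT, \cite[Section 3.2]{HH}.)} Let $(X_{nk})_k$ be martingale differences whose conditional variances have a sum converging in probability to a constant $\sigma^2$. If $m>2$ and $\sum_k\E|X_{nk}|^m\to0$, then $\sum_kX_{nk}$ converges weakly to $\mathcal N(0,\sigma^2)$.
\item[(d)] {\rm(\cite{Mathias}.)} Let a symmetric matrix have two diagonal blocks, with spectra at distance at least $g>0$, and off-diagonal block $E$. Replacing $E$ by $0$ changes each ordered eigenvalue by at most $\|E\|^2/g$.
\end{itemize}
\end{lemma}

For $\bet$ as in (a), with fourth cumulants $\kappa_e$, and for symmetric $Q,Q'$, expanding the products gives
\begin{equation}\label{covQ}
\Cov(\bet^\top Q\bet,\bet^\top Q'\bet)=2\tr QQ'+\sum_e\kappa_eQ_{ee}Q'_{ee}.
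\end{equation}
We may assume that $c_0\le2$. From now on, $m:=2+c_0/2\in(2,3]$.

\subsection{The interpolation}

Regard $\R^p$ and $\R^q$ as the two summands of $\R^{p+q}$, with orthogonal projections $P_1$ and $P_2$. Let $\bet:=(\mathbf x,\mathbf y,\mathbf z)\in\R^{p+q+r}$. Define linear maps $L_1,L_2:\R^{p+q+r}\to\R^{p+q}$ by
\[
L_1\bet:=(I+AA^\top)^{-1/2}(\mathbf x+A\mathbf z)\in\R^p,\qquad L_2\bet:=(I+BB^\top)^{-1/2}(\mathbf y+B\mathbf z)\in\R^q .
\]
This whitening does not change the $\wt\lambda_i$. Let $\bbf_i\in\R^p$ and $\bg_i\in\R^q$ be the columns of $\mathbf U_a\mathcal O$ and $\mathbf U_b\wt{\mathcal O}$, and let $\bF$ be the $(p+q)\times r$ matrix with columns $\bbf_i$. By \eqref{svd},
\begin{equation}\label{LL}
L_\alpha L_\alpha^\top=P_\alpha,\qquad L_1L_2^\top=\sum_{i=1}^r\sqrt{t_i}\,\bbf_i\bg_i^\top .
\end{equation}
Moreover, with $\mathbf e_i$ denoting the standard basis of $\R^r$,
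\begin{equation}\label{Lf}
L_1^\top\bbf_i=(\mathcal U\mathbf e_i,\,0,\,\mathcal A\mathbf e_i),\qquad L_2^\top\bg_i=(0,\,\mathcal V\mathbf e_i,\,\mathcal B\mathbf e_i).
\end{equation}

Let $W$ be the $(p+q)\times2$ matrix with columns $L_1\bet$ and $L_2\bet$. We write $\bet_k$ and $W_k$ for the $k$-th sample. For a deterministic matrix $Q$, put $\Gamma(Q):=\E W^\top QW=(\tr L_\alpha^\top QL_\beta)_{\alpha,\beta}$. By \eqref{LL},
\begin{equation}\label{Gamma}
\Gamma(Q)=\begin{pmatrix}\tr P_1Q&\sum_i\sqrt{t_i}\,\bbf_i^\top Q\bg_i\\ \sum_i\sqrt{t_i}\,\bg_i^\top Q\bbf_i&\tr P_2Q\end{pmatrix}.
\end{equation}
We use this formula to define $\Gamma(Q)$ for random $Q$ as well. The entries of $W^\top QW$ are quadratic forms in $\bet$, and $\|L_\alpha\|=1$. Therefore Lemma \ref{tools}(a) and \eqref{covQ} give
\begin{gather}
\|W^\top QW-\Gamma(Q)\|_{L^m}\le C\|Q\|_F,\qquad \|W^\top QW\|_{L^m}\le C\|Q\|_1,\label{quad}\\
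\big|\Cov\big((W^\top QW)_{\alpha\beta},(W^\top Q'W)_{\alpha'\beta'}\big)\big|\le C\|Q\|\,\|Q'\|_1 .\label{quadcov}
\end{gather}

Call a deterministic sequence $t=t(n)$ \emph{admissible} if $t_c+c\le t\le1-c$ for some constant $c>0$. For such $t$, set $\rho:=\sqrt t$ and
\[
N:=\begin{pmatrix}\rho&-1\\-1&\rho\end{pmatrix},\qquad M:=\frac1\rho\begin{pmatrix}c_1&0\\0&c_2\end{pmatrix},\qquad \vartheta_\alpha:=\rho+\frac{c_\alpha(1-t)}\rho .
\]
Then $\vartheta_1\vartheta_2=\theta(t)$ and $N^{-1}-M=(t-1)^{-1}\left(\begin{smallmatrix}\vartheta_1&1\\1&\vartheta_2\end{smallmatrix}\right)$. Hence
\begin{equation}\label{J}
J:=(N^{-1}-M)^{-1}=\nu\begin{pmatrix}\vartheta_2&-1\\-1&\vartheta_1\end{pmatrix},\qquad \nu:=\frac{1-t}{1-\theta(t)}=\frac{t}{(1-c_1)(1-c_2)(t-t_c^2)}>0 .
\end{equation}
Define
\[
H:=\frac1n\sum_{k=1}^nW_kJW_k^\top,\qquad \oH:=\E WNW^\top=\rho I-\sum_{i=1}^r\sqrt{t_i}\,(\bbf_i\bg_i^\top+\bg_i\bbf_i^\top).
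\]
With $\Theta:=I_r+(\mathcal T-t)/\rho$, the interpolation and its resolvent are
\begin{equation}\label{path}
K_k:=\bF\Theta\bF^\top+\Big(1-\frac kn\Big)\oH+\frac1n\sum_{j\le k}W_jJW_j^\top,\qquad G_k:=K_k^{-1},\qquad 0\le k\le n .
\end{equation}
On the span of $\bbf_i$ and $\bg_i$, the matrix $K_0$ acts as $\left(\begin{smallmatrix}1+t_i/\rho&-\sqrt{t_i}\\-\sqrt{t_i}&\rho\end{smallmatrix}\right)$, which has determinant $\rho$. On the orthogonal complement of these $r$ planes, it acts as $\rho$. Thus
\begin{equation}\label{G0}
0<G_0\le C,\qquad \operatorname{rank}(G_0-\rho^{-1}I)\le2r,\qquad G_0\bbf_i=\bbf_i+\sqrt{t_i/t}\;\bg_i .
\end{equation}
In particular, $\bF^\top G_0\bF=I_r$. The following proposition is proved in Section \ref{sec_clt}.

\begin{proposition}[CLT for the resolvent]\label{clt}
For every admissible $t$, we have $K_n>0$ w.h.p., and
\[
\Xi(t):=\rho\sqrt n\,(\bF^\top G_n\bF-I_r)=\OP(1).
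\]
Along any subsequence on which the numbers \eqref{cov} converge, $\Xi(t_l)_{[\gamma]}$ converges weakly to the same Gaussian matrix as $\Upsilon$.
\end{proposition}

\subsection{Reduction to the law of the resolvent}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{A Schur complement.} Let $S_{11}$, $S_{22}$ and $S_{12}=S_{21}^\top$ be the sample covariance and cross-covariance matrices of the whitened data. Then
\[
K_n-\bF\Theta\bF^\top=H=\nu\begin{pmatrix}\vartheta_2S_{11}&-S_{12}\\-S_{21}&\vartheta_1S_{22}\end{pmatrix}.
\]
Let $\mathcal Z$ be the orthogonal complement of $\bbf_1,\dots,\bbf_r$ in $\R^p$. The quadratic forms $H$ and $K_n$ agree on $\mathcal Z\oplus\R^q$. Hence, if $K_n>0$, then $S_{22}>0$, and the form
\[
\mathcal H(\lambda):=\lambda S_{11}-S_{12}S_{22}^{-1}S_{21}
\]
is positive definite on $\mathcal Z$ for $\lambda=\theta(t)$, and so for all $\lambda\ge\theta(t)$. For these $\lambda$, its $r\times r$ Schur complement $\mathcal M(\lambda)$ is given by
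\begin{equation}\label{min}
\ba^\top\mathcal M(\lambda)\ba=\min_{\bb\in\bF\ba+\mathcal Z}\bb^\top\mathcal H(\lambda)\bb,\qquad\ba\in\R^r .
\end{equation}
The minimum of the form $K_n$ over $\bF\ba+(\mathcal Z\oplus\R^q)$ is $\ba^\top(\bF^\top G_n\bF)^{-1}\ba$. Minimizing first over $\R^q$ and then over $\mathcal Z$, we find $(\nu/\vartheta_1)\mathcal M(\theta(t))=(\bF^\top G_n\bF)^{-1}-\Theta$. By Proposition \ref{clt}, each admissible $t$ therefore satisfies
\begin{equation}\label{point}
\mathcal M(\theta(t))=b(t)\big[t-\mathcal T-n^{-1/2}\Xi(t)\big]+\OP(n^{-1}),\qquad b(t):=\frac{\vartheta_1}{\nu\rho}\in[c,C].
\end{equation}

For $t=(1+t_1)/2$, this shows that $\mathcal M(\theta(t))>0$ w.h.p. Then $\mathcal H(\theta(t))>0$, so $S_{11}>0$ and the SCC matrix is well defined. The eigenvalues of $S_{11}^{-1/2}\mathcal H(\lambda)S_{11}^{-1/2}$ are the numbers $\lambda-\wt\lambda_i$. By Sylvester's law of inertia, whenever $\mathcal H(\lambda)$ is positive definite on $\mathcal Z$,
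\begin{equation}\label{count}
\#\{i:\wt\lambda_i>\lambda\}=\#\{\text{negative eigenvalues of }\mathcal M(\lambda)\}.
\end{equation}

\emph{Uniformity in $t$.} Define $\overline{\mathcal M}$ near $\theta_l$ by $\overline{\mathcal M}(\theta(t)):=b(t)(t-\mathcal T)$. Its second derivative is bounded, because $\theta'\ge c$ near $t_l$. The three points $\theta_l$ and $\theta_l\pm n^{-1/4}$ correspond to admissible values of $t$. So, w.h.p., $\mathcal M$ is defined on the interval between them, and $\mathcal M-\overline{\mathcal M}=\OP(n^{-1/2})$ at the three points. The right-hand side of \eqref{min} is a minimum of affine functions of $\lambda$. Hence, for a large constant $C$ and every unit vector $\ba$, the function
\[
\varphi(\lambda):=\ba^\top\big(\mathcal M(\lambda)-\overline{\mathcal M}(\lambda)\big)\ba-C(\lambda-\theta_l)^2
\]
is concave on this interval. Comparing the slopes of its chords gives
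\[
|\varphi(\lambda)-\varphi(\theta_l)|\le n^{1/4}|\lambda-\theta_l|\max_\pm\big|\varphi(\theta_l\pm n^{-1/4})-\varphi(\theta_l)\big|=\OP(n^{-1/4})\,|\lambda-\theta_l|,
\]
uniformly in $\ba$ and $\lambda$. Write $\Xi:=\Xi(t_l)$. Since $\delta<1/4$, this estimate and \eqref{point} at $t_l$ yield
\begin{equation}\label{unif}
\sup_{|t-t_l|\le(r+1)n^{-1/2+\delta}}\big\|b(t)^{-1}\mathcal M(\theta(t))-(t-\mathcal T-n^{-1/2}\Xi)\big\|=\oP(n^{-1/2}).
\end{equation}

\emph{The eigenvalues.} Let $i\in\gamma$ and $\wh t_i:=\mu_i(\mathcal T+n^{-1/2}\Xi)=t_i+\OP(n^{-1/2})$. Let $w$ be $n^{-1}$ plus the left-hand side of \eqref{unif}. By Weyl's inequality, w.h.p.\ the matrix $\mathcal M(\theta(t))$ has at least $i$ negative eigenvalues at $t=\wh t_i-w$, and at most $i-1$ at $t=\wh t_i+w$. By \eqref{count}, $\theta(\wh t_i-w)<\wt\lambda_i\le\theta(\wh t_i+w)$. As $(\wh t_i-t_l)^2=\OP(n^{-1+2\delta})$, Taylor's formula gives
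\[
\zeta_i=a(t_l)\sqrt n\,(\wh t_i-t_l)+\oP(1).
\]
Split $\mathcal T+n^{-1/2}\Xi$ into blocks according to $\gamma$ and its complement. W.h.p., the spectra of the two diagonal blocks are at distance at least $n^{-1/2+\delta}/2$, and the eigenvalues of the $\gamma$-block occupy the positions $\gamma$ in the combined ordered list. By Lemma \ref{tools}(d), deleting the off-diagonal blocks changes each $\wh t_i$ by $\OP(n^{-1/2-\delta})$. Thus $\bm\zeta=\bm\zeta'+\oP(1)$, where $\bm\zeta'$ lists the eigenvalues of \eqref{limit} with $\Xi_{[\gamma]}$ in place of $\Upsilon$.

It suffices to prove the theorem along subsequences on which the numbers \eqref{cov} converge. By Proposition \ref{clt} and Skorokhod's representation, we can then couple $\Xi_{[\gamma]}$ and $\Upsilon$ so that their difference tends to zero in probability. By Weyl's inequality, $\bm\zeta'-\bm\xi\to0$ in probability under this coupling, and $\bm\xi-\bar{\bm\xi}$ is tight. The first fact gives \eqref{conv}. Together with the second, it gives both assertions about bounded continuous functions.
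\end{proof}

\section{Proof of Proposition \ref{clt}}\label{sec_clt}

Fix an admissible $t$, and set $\omega:=(m-2)/20$ and $\e:=\omega/100$. We write $\tO(x)$ for a quantity bounded in norm by $Cn^{j\e}x$, where the integer $j$ counts factors of the norm of a resolvent and never exceeds $10$. Since $m/2=1+10\omega$ and $m\le3$, Markov's inequality gives
\begin{equation}\label{markov}
\|X\|_{L^m}=\tO(n^{-1/2})\quad\Longrightarrow\quad\mathbb P(\|X\|>n^{-\omega})=\OO(n^{-1-6\omega}).
\end{equation}
We denote by $\E_k$ the conditional expectation given the first $k$ samples.

\subsection{Step 1: Adding one sample}

We monitor the quantities
\[
y_k:=\max_\alpha\Big|\frac1n\tr P_\alpha G_k-\frac{c_\alpha}\rho\Big|,\qquad \phi_k:=\Big(\frac1n\tr P_\alpha G_kP_\beta G_k\Big)_{\alpha,\beta}.
\]
The matrix $\phi_k$ is symmetric, and its entries are nonnegative with sum $n^{-1}\tr G_k^2$. We will show that it is close to $\phi(k/n)$, where
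\begin{equation}\label{riccati}
\phi(s):=\big(\diag(t/c_1,t/c_2)-s\mathcal S\big)^{-1},\qquad \mathcal S:=(N_{\alpha\beta}^2)_{\alpha,\beta}=\begin{pmatrix}t&1\\1&t\end{pmatrix}.
\end{equation}
This function solves the Riccati equation $\phi'=\phi\mathcal S\phi$. Moreover,
\begin{equation}\label{phi1}
\phi(1)^{-1}=\begin{pmatrix}t/\wh c_1&-1\\-1&t/\wh c_2\end{pmatrix},\qquad \det\phi(1)^{-1}=\frac{t^2}{t_c^2}-1\ge c .
\end{equation}
The affine function $\phi(s)^{-1}$ is thus uniformly positive definite at both ends of $[0,1]$, so $\phi$ is bounded on $[0,1]$. Fix a constant $C_1\ge1+\sup_{0\le s\le1}\sum_{\alpha,\beta}\phi(s)_{\alpha\beta}$.

\begin{definition}
A time $k$ is \emph{regular} if
\[
K_k>0,\qquad \|G_k\|\le n^\e,\qquad y_k\le n^{-\omega},\qquad n^{-1}\tr G_k^2\le C_1 .
\]
\end{definition}

By \eqref{G0}, we have $y_0=\OO(n^{-1})$ and $\phi_0=\phi(0)+\OO(n^{-1})$, so the time $0$ is regular. The next lemma is proved in Section \ref{sec_step}.

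\begin{lemma}[One step]\label{step}
Condition on the first $k<n$ samples, and suppose that $k$ is regular. There is an event for $W=W_{k+1}$, with indicator $\chi=\chi_{k+1}$, such that $\E_k(1-\chi)\le n^{-1-2\omega}$, and $K_{k+1}>0$ when $\chi=1$. Write $G:=G_k$, and set $\Delta:=G_{k+1}-G$ if $\chi=1$ and $\Delta:=0$ otherwise. Let $Q$ be a symmetric matrix determined by the first $k$ samples, with $\|Q\|_1\le1$. Then the following hold, all norms being conditional.
\begin{itemize}
\item[(i)] With $V:=W^\top GQGW$, we have $n\tr Q\Delta=-\tr N(V-\E_kV)+\varrho$, where
\[
\|\varrho\|_{L^m}=\tO(1),\qquad \|\varrho\|_{L^2}=\tO(n^{-\omega}),\qquad |\E_k\varrho|\le C\|GQG\|_1\,y_k+\tO(n^{-1/2-\omega}).
\]
\item[(ii)] The variable $X:=n\tr Q\big[(G+\Delta)P_\alpha(G+\Delta)-GP_\alpha G\big]$ satisfies
\[
\|X\|_{L^2}=\tO(1),\qquad \E_kX=\sum_\beta(\phi_k)_{\alpha\beta}\big(N\Gamma(GQG)N\big)_{\beta\beta}+\tO(n^{-\omega}).
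\]
\item[(iii)] For each fixed even integer $d\ge4$, we have $\E_k\tr(G+\Delta)^d\le(1+C_d/n)\tr G^d+C_d$.
\end{itemize}
\end{lemma}

Let $k_*$ be the first $k$ such that $k=n$, or $k$ is not regular, or $\chi_{k+1}=0$. Then $K_k>0$ for all $k\le k_*$. The event $\Omega_k:=\{k\le k_*\text{ and }k\text{ is regular}\}$ is determined by the first $k$ samples. The increment of the stopped process $G_{k\wedge k_*}$ from $k$ to $k+1$ is $\mathbf 1_{\Omega_k}\Delta$, so this process is adapted.

Let $Q$ be deterministic and symmetric, with $\|Q\|_1\le1$. Let $\mathfrak m_k(Q)$ be the martingale in the Doob decomposition of $\tr Q(G_{k\wedge k_*}-G_0)$. By Lemma \ref{step}(i), \eqref{quad} and Lemma \ref{tools}(b),
\begin{equation}\label{mart}
\big\|\max_k|\mathfrak m_k(Q)|\big\|_{L^2}=\tO\big(n^{-1/2}(\|Q\|_F+n^{-\omega})\big),\qquad \big\|\max_k|\mathfrak m_k(Q)|\big\|_{L^m}=\tO(n^{-1/2}).
\end{equation}
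For $k\le k_*$, the drift satisfies
\begin{equation}\label{drift}
\big|\tr Q(G_k-G_0)-\mathfrak m_k(Q)\big|\le\frac Cn\sum_{j<k}\|G_jQG_j\|_1\,y_j+\tO(n^{-1/2-\omega}).
\end{equation}
In the same way, Lemma \ref{step}(ii) and Lemma \ref{tools}(b) give, uniformly in $k\le k_*$,
\begin{equation}\label{two}
\Gamma(G_kQG_k)_{\alpha\alpha}=\Gamma(G_0QG_0)_{\alpha\alpha}+\frac1n\sum_{j<k}\sum_\beta(\phi_j)_{\alpha\beta}\big(N\Gamma(G_jQG_j)N\big)_{\beta\beta}+\oP(1).
\end{equation}

\subsection{Step 2: The process is not stopped}

We check that $k_*$ is regular w.h.p. First, take $Q=P_\alpha/n$ in \eqref{mart} and \eqref{drift}. Here $\|Q\|_F\le n^{-1/2}$, and $\|G_jQG_j\|_1\le C_1$ for $j<k_*$. Hence $y_k\le Cn^{-1}\sum_{j<k}y_j+\OP(n^{-1/2-\omega/2})$, uniformly in $k\le k_*$. By Gronwall's inequality,
\begin{equation}\label{ybound}
\max_{k\le k_*}y_k=\OP(n^{-1/2-\omega/2}).
\end{equation}

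Second, take $Q=P_1/n$ and $Q=P_2/n$ in \eqref{two}. The off-diagonal entries of $\Gamma(G_jQG_j)$ are $\tO(n^{-1})$ by \eqref{Gamma}. So
\[
\phi_k=\phi_0+\frac1n\sum_{j<k}\phi_j\mathcal S\phi_j+\oP(1),
\]
uniformly in $k\le k_*$. The matrices $\phi(k/n)$ satisfy the same relation with error $\OO(n^{-1})$, and both $\phi_j$ and $\phi(j/n)$ are bounded for $j<k_*$. Gronwall's inequality gives
\begin{equation}\label{phibound}
\max_{k\le k_*}\|\phi_k-\phi(k/n)\|=\oP(1).
\end{equation}

Third, fix an even $d>1/\e$. Iterating Lemma \ref{step}(iii) gives $\E\tr G_{k_*}^d\le Cn$. Therefore $\mathbb P(\|G_{k_*}\|>n^\e)\le Cn^{1-d\e}\to0$.

These three estimates show that $k_*$ is regular w.h.p. If $k_*<n$ is regular, then $\chi_{k_*+1}=0$. This has probability at most $\sum_{k<n}\mathbb P(\Omega_k\cap\{\chi_{k+1}=0\})\le n^{-2\omega}$. Hence, w.h.p., $k_*=n$ and all the events $\Omega_k$ occur. In particular $K_n>0$. On this event, \eqref{drift} and \eqref{ybound} give
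\begin{equation}\label{nodrift}
\sup_{\|Q\|_1\le1}\ \max_{k\le n}\big|\tr Q(G_k-G_0)-\mathfrak m_k(Q)\big|\le Cn^{2\e}\max_{k\le n} y_k+\tO(n^{-1/2-\omega})=\oP(n^{-1/2}).
\end{equation}

\subsection{Step 3: Concentration estimates}

The quadratic variation will be expressed through the $(p+q+r)\times2$ matrices
\[
\Psi_i(k):=\big(L_1^\top G_k\bbf_i,\ L_2^\top G_k\bbf_i\big),\qquad\text{which satisfy}\quad\Psi_i(k)^\top\Psi_j(k)=\Gamma(G_k\bbf_i\bbf_j^\top G_k).
\]
Let the symmetric $2\times2$ matrix $\Gamma_i(s)$ solve the linear equation
\begin{equation}\label{ode}
\Gamma_i'=\diag(\phi\,\bh_i),\qquad \Gamma_i(0)=\begin{pmatrix}1&t_i/\rho\\t_i/\rho&t_i/t\end{pmatrix},
\end{equation}
where $\bh_i(s)\in\R^2$ is the vector of diagonal entries of $N\Gamma_i(s)N$. The coefficients of this equation are bounded on $[0,1]$, and hence so is its solution. We claim that, uniformly in $k\le n$,
\begin{equation}\label{Psi}
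\|\Psi_i(k)-\Psi_i(0)\|_{\max}=\oP(1),\qquad \Psi_i(k)^\top\Psi_j(k)=\delta_{ij}\Gamma_i(k/n)+\oP(1).
\end{equation}

Let $\bb$ range over the columns of $L_1$ and $L_2$ and the vectors $\bbf_j,\bg_j$. These are $\OO(n)$ deterministic vectors of norm at most one. Apply \eqref{mart}, \eqref{markov} and \eqref{nodrift} to $Q=(\bb\bbf_i^\top+\bbf_i\bb^\top)/2$. A union bound gives
\[
\max_{\bb}\max_{k\le n}|\bb^\top(G_k-G_0)\bbf_i|=\oP(1).
\]
This proves the first claim. By \eqref{Gamma} and \eqref{G0}, it also shows that both off-diagonal entries of $\Psi_i(k)^\top\Psi_j(k)$ equal $\delta_{ij}t_i/\rho+\oP(1)$, as the second claim requires.

For the diagonal entries, take $Q=(\bbf_i\bbf_j^\top+\bbf_j\bbf_i^\top)/2$. Then $\Gamma(G_kQG_k)$ is the symmetric part of $\Psi_i(k)^\top\Psi_j(k)$, and it equals $\delta_{ij}\Gamma_i(0)$ at $k=0$. Subtract from \eqref{two} the corresponding Riemann sum for \eqref{ode}, and use \eqref{phibound}. The errors $e_k:=\|\Gamma(G_kQG_k)-\delta_{ij}\Gamma_i(k/n)\|$ then satisfy $e_k\le Cn^{-1}\sum_{k'<k}e_{k'}+\oP(1)$, uniformly in $k$. Gronwall's inequality completes the proof of \eqref{Psi}.

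\subsection{Step 4: CLT of the resolvent}

Fix a symmetric $r\times r$ matrix $\Lambda$ with $\|\Lambda\|_1\le1$, and take $Q=\bF\Lambda\bF^\top$. In Lemma \ref{step}(i) we then have $\tr NV=\bet_{k+1}^\top\mathcal Q_k\bet_{k+1}$, with the symmetric matrix
\[
\mathcal Q_k:=\sum_{i,j}\Lambda_{ij}\Psi_i(k)N\Psi_j(k)^\top .
\]
By \eqref{nodrift}, $\tr\Lambda\Xi(t)=\rho\sqrt n\,\mathfrak m_n(Q)+\oP(1)$. The terms $\varrho-\E_k\varrho$ contribute to $\sqrt n\,\mathfrak m_n(Q)$ a martingale of $L^2$ norm $\tO(n^{-\omega})$. Therefore
\[
\tr\Lambda\Xi(t)=\sum_{k<n}X_{k+1}+\oP(1),\qquad X_{k+1}:=-\frac\rho{\sqrt n}\mathbf 1_{\Omega_k}\big(\bet_{k+1}^\top\mathcal Q_k\bet_{k+1}-\tr\mathcal Q_k\big).
\]
By \eqref{quad}, $\|X_k\|_{L^m}=\tO(n^{-1/2})$, so $\sum_k\E|X_k|^m\to0$. By \eqref{covQ}, on $\Omega_k$ we have
\[
\E_kX_{k+1}^2=\frac tn\Big(2\tr\mathcal Q_k^2+\sum_e\kappa_e(\mathcal Q_k)_{ee}^2\Big).
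\]
The second estimate in \eqref{Psi} gives, uniformly in $k$,
\[
\tr\mathcal Q_k^2=\sum_{i,j}\Lambda_{ij}^2\tr\big[N\Gamma_i(k/n)N\Gamma_j(k/n)\big]+\oP(1),\qquad \sum_e|(\mathcal Q_k)_{ee}|\le C\sum_i\|\Psi_i(k)\|_F^2=\OP(1).
\]
The first estimate in \eqref{Psi} gives $\max_{k,e}|(\mathcal Q_k-\mathcal Q_0)_{ee}|=\oP(1)$. Hence we may replace $\mathcal Q_k$ by $\mathcal Q_0$ in the cumulant term. We obtain $\sum_k\E_kX_{k+1}^2=\sigma_\Lambda^2+\oP(1)$, where
\begin{equation}\label{sigma}
\sigma_\Lambda^2:=2t\sum_{i,j}\Lambda_{ij}^2\int_0^1\tr\big[N\Gamma_i(s)N\Gamma_j(s)\big]\,\mathrm ds+\sum_e\kappa_e(\rho\mathcal Q_0)_{ee}^2 .
\end{equation}
This number is deterministic and bounded. By Lemma \ref{tools}(c), along any subsequence on which $\sigma_\Lambda^2$ converges, $\tr\Lambda\Xi(t)$ converges weakly to a centered Gaussian variable with the limiting variance. In particular, $\Xi(t)=\OP(1)$.

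\subsection{Step 5: Calculating the limiting covariances}\label{sec_var}

Now let $t=t_l$, and let $\Lambda$ be supported on $\gamma\times\gamma$. For $i\in\gamma$ we have $t_i=t+\oo(1)$, so $\Gamma_i=\Gamma_l+\oo(1)$ uniformly on $[0,1]$. Put $v(s):=\tr[(N\Gamma_l(s))^2]$ and $\bh:=\bh_l$. From \eqref{ode} and \eqref{riccati},
\[
v'=2\bh^\top\phi\bh,\qquad \bh'=\mathcal S\phi\bh,\qquad \phi(1)-\phi(s)=(1-s)\phi(1)\mathcal S\phi(s).
\]
These three identities give
\[
\frac{\mathrm d}{\mathrm ds}\Big[(1-s)v(s)+(1-s)^2\,\bh(s)^\top\phi(1)\bh(s)\Big]=-v(s).
\]
Since $N\Gamma_l(0)=(t-1)\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, we have $v(0)=2(1-t)^2$ and $\bh(0)=(1-t)(1,1)^\top$. With \eqref{phi1}, we find
\begin{align}
\int_0^1v(s)\,\mathrm ds=v(0)+\bh(0)^\top\phi(1)\bh(0)&=(1-t)^2\Big(2+\frac{t(\wh c_1+\wh c_2)+2t_c^2}{t^2-t_c^2}\Big)\nonumber\\
&=\frac{t(1-t)^2(2t+\wh c_1+\wh c_2)}{t^2-t_c^2}.\label{integral}
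\end{align}

For the cumulant term, \eqref{G0} shows that $\Psi_i(0)=(L_1^\top\bbf_i,L_2^\top\bg_i)+\oo(1)$ in Frobenius norm for $i\in\gamma$. By \eqref{Lf}, the rows of the latter matrix are $(\mathcal U_{ki},0)$, $(0,\mathcal V_{ki})$ and $(\mathcal A_{ki},\mathcal B_{ki})$, for the coordinates of $\mathbf x$, $\mathbf y$ and $\mathbf z$ respectively. Up to an error that is $\oo(1)$ in $\ell^2$, the corresponding diagonal entries of $\rho\mathcal Q_0$ are therefore
\[
t\sum_{i,j}\Lambda_{ij}\mathcal U_{ki}\mathcal U_{kj},\qquad t\sum_{i,j}\Lambda_{ij}\mathcal V_{ki}\mathcal V_{kj},\qquad \sum_{i,j}\Lambda_{ij}\mathcal W_{k,ij}.
\]
Inserting these expressions and \eqref{integral} into \eqref{sigma} gives
\[
\sigma_\Lambda^2=\sum_{i,j,i',j'\in\gamma}\Lambda_{ij}\Lambda_{i'j'}C_{ij,i'j'}+\oo(1).
\]
Proposition \ref{clt} follows by the Cram\'er--Wold device. \qed

\medskip
The same computation shows that \eqref{cov} is nondegenerate for large $n$. Indeed, uniformly in $\Lambda$ and up to $\oo(1)$, the number $\sigma_\Lambda^2$ is the variance of $\rho\,\bet^\top\mathcal Q_0\bet$ plus $2t\|\Lambda\|_F^2\,\bh(0)^\top\phi(1)\bh(0)$. The last term is at least $c\|\Lambda\|_F^2$.

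\section{Proof of Lemma \ref{step}}\label{sec_step}

In this section, all expectations are over $W=W_{k+1}$ only. We first subtract $n^{-1}\oH$ and then add the sample. Since $K_k\ge n^{-\e}$ and $\|\oH\|\le2$, the matrix $R:=(K_k-n^{-1}\oH)^{-1}$ satisfies
\begin{equation}\label{R}
0<R\le2G,\qquad R-G=n^{-1}R\oH G=n^{-1}G\oH G+\tO(n^{-2}).
\end{equation}
Let $\chi$ be the indicator of the event that
\[
n^{-1}\|W^\top Q'W-\Gamma(Q')\|\le n^{-\omega}\qquad\text{for}\quad Q'\in\{R,\ RP_1R,\ RP_2R\}.
\]
Each of these matrices has $\|Q'\|_F=\tO(n^{1/2})$. So \eqref{quad} and \eqref{markov} give $\E(1-\chi)\le n^{-1-2\omega}$.

Write $\wh M:=n^{-1}W^\top RW=M+\mathcal E_0+\mathcal E_1$, where $\mathcal E_0:=\wh M-\E\wh M$. By \eqref{quad}, \eqref{Gamma} and \eqref{R},
\begin{equation}\label{E}
\|\mathcal E_0\|_{L^m}=\tO(n^{-1/2}),\qquad \|\mathcal E_1\|\le y_k+\tO(n^{-1}).
\end{equation}
When $\chi=1$, we thus have $\|\wh M-M\|\le3n^{-\omega}$.

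\medskip
\noindent{\bf Positivity.} Since $N^{-1}=J^{-1}+M$, we have
\[
(M^{-1}+J)^{-1}=M(M^{-1}-N)M,\qquad M^{-1}-N=\begin{pmatrix}\rho/\wh c_1&1\\1&\rho/\wh c_2\end{pmatrix}.
\]
The last matrix is bounded, and it is positive definite because its determinant is $t/t_c^2-1>0$. Hence $M^{-1}+J\ge c$, and so $\wh M^{-1}+J>0$ when $\chi=1$. The nonzero eigenvalues of $n^{-1}R^{1/2}WJW^\top R^{1/2}$ are those of $\wh M^{1/2}J\wh M^{1/2}$, which therefore exceed $-1$. Thus $K_{k+1}=R^{-1}+n^{-1}WJW^\top>0$ when $\chi=1$.

The Woodbury formula now gives
\begin{equation}\label{wood}
\Delta=\chi(R-G-D),\qquad D:=n^{-1}RW\wh NW^\top R,\qquad \wh N:=(J^{-1}+\wh M)^{-1}=(N^{-1}+\mathcal E_0+\mathcal E_1)^{-1}.
\end{equation}
When $\chi=1$, expanding the inverse gives
\begin{equation}\label{Nhat}
N-\wh N=\OO(n^{-\omega}),\qquad N-\wh N=N\mathcal E_0N+\OO\big(\|\mathcal E_1\|+n^{-\omega}\|\mathcal E_0\|\big).
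\end{equation}

\medskip
\noindent{\bf Proof of (i).} By \eqref{R} and the definition of $\oH$, we have $n\tr Q(R-G)=\tr(N\,\E V)+\tO(n^{-1})$. Also, $n\tr QD=\tr(\wh NW^\top RQRW)$ and $\|RQR-GQG\|_1=\tO(n^{-1})$. By \eqref{wood} and \eqref{quad}, it follows that
\begin{equation}\label{rho}
\varrho=(1-\chi)\tr N(V-\E V)+\chi\tr(N-\wh N)V+\varrho_0,\qquad \|\varrho_0\|_{L^m}=\tO(n^{-1}).
\end{equation}
By \eqref{quad}, $\|V\|_{L^m}\le C\|GQG\|_1=\tO(1)$. This gives the $L^m$ bound on $\varrho$. The $L^2$ bound follows from \eqref{Nhat} and H\"older's inequality, because $(\E(1-\chi))^{1/2-1/m}\le n^{-\omega}$.

By the Cauchy--Schwarz inequality, the first term of \eqref{rho} has mean $\tO(n^{-1/2-\omega})$. By \eqref{Nhat}, the second term has mean
\[
\E\tr(N\mathcal E_0NV)-\E\big[(1-\chi)\tr(N\mathcal E_0NV)\big]+\OO\big(\|\mathcal E_1\|\,\|GQG\|_1+n^{-\omega}\|\mathcal E_0\|_{L^2}\|V\|_{L^2}\big).
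\]
The first expectation is $n^{-1}$ times a bounded linear combination of covariances between entries of $W^\top RW$ and entries of $V$. It is $\tO(n^{-1})$ by \eqref{quadcov}. The second expectation is bounded in absolute value by
\[
C\|\mathcal E_0\|_{L^m}\|V\|_{L^m}(\E(1-\chi))^{1-2/m}=\tO(n^{-1/2-\omega}).
\]
By \eqref{E}, the remainder is at most $C\|GQG\|_1y_k+\tO(n^{-1/2-\omega})$. This proves (i).

\medskip
\noindent{\bf Proof of (ii).} We have
\[
X=n\tr\big[(P_\alpha GQ+QGP_\alpha)\Delta\big]+n\tr(Q\Delta P_\alpha\Delta).
\]
The symmetric matrix $P_\alpha GQ+QGP_\alpha$ has trace norm at most $2n^\e$. By (i) and $y_k\le n^{-\omega}$, the first term has $L^2$ norm $\tO(1)$ and mean $\tO(n^{-\omega})$.

Insert \eqref{wood} into the second term. Since $R-G=\tO(n^{-1})$, the three products containing $R-G$ have $L^2$ norm $\tO(n^{-1})$, by the second bound in \eqref{quad}. The remaining product is
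\[
\chi\,n\tr(QDP_\alpha D)=\chi\tr\big[(W^\top RQRW)\,\wh N\,(n^{-1}W^\top RP_\alpha RW)\,\wh N\big].
\]
When $\chi=1$, \eqref{Gamma} and \eqref{R} give
\[
n^{-1}W^\top RP_\alpha RW=\Phi+\OO(n^{-\omega}),\qquad \Phi:=\diag\big((\phi_k)_{\alpha1},(\phi_k)_{\alpha2}\big),\qquad\|\Phi\|\le C_1 .
\]
As in (i), we may also replace $W^\top RQRW$ by $V$, then $\wh N$ by $N$, and finally $\chi$ by $1$. The total error is $\tO(n^{-\omega})$ in $L^2$. What remains is $\tr(NVN\Phi)$. It has $L^2$ norm $\tO(1)$ and the stated mean, because $\E V=\Gamma(GQG)$.

\medskip
\noindent{\bf Proof of (iii).} Suppose that $\chi=1$, so that $G+\Delta=R-D$. Put $u_a:=n^{-1}\tr(W^\top R^aW)$. Since $R^2=RP_1R+RP_2R$ and $n^{-1}\tr R^2\le4C_1$, we have $u_2\le C$. The $u_a$ are the moments of a positive measure on the spectrum of $R$. So H\"older's inequality gives
\[
u_{a+2}\le u_2^{1-a/(d-2)}u_d^{a/(d-2)}\le Cu_d^{a/(d-2)},\qquad 0\le a\le d-2 .
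\]
Expand $\tr(R-D)^d$. Up to sign, a term with $j\ge2$ factors $D$ has the form
\[
\tr\prod_{i=1}^j(DR^{a_i})=\tr\prod_{i=1}^j\big(\wh N\,n^{-1}W^\top R^{a_i+2}W\big),\qquad a_1+\dots+a_j=d-j\le d-2 .
\]
Its absolute value is at most $C_d\prod_iu_{a_i+2}\le C_d(1+u_d)$. Therefore
\[
\tr(G+\Delta)^d\le\tr R^d-d\tr(R^{d-1}D)+C_d(1+u_d).
\]
On the other hand, the trace of the $d$-th power is a convex function of a symmetric matrix, so $\tr G^d\ge\tr R^d-d\tr[R^{d-1}(R-G)]$. Subtracting, we get
\[
\tr(G+\Delta)^d-\tr G^d\le d\tr(R^{d-1}\Delta)+C_d(1+u_d).
\]
This also holds when $\chi=0$, since then $\Delta=0$. By (i) with $Q=R^{d-1}/\tr R^{d-1}$,
\[
|\E\tr(R^{d-1}\Delta)|\le\tO(n^{-\omega})\,n^{-1}\tr R^{d-1}\le1+n^{-1}\tr R^d .
\]
Finally, $\E u_d=n^{-1}\tr R^d$, and $\tr R^d\le2^d\tr G^d$ by \eqref{R}. Taking expectations proves (iii). This completes the proof of Lemma \ref{step}, and with it the proof of Theorem \ref{main}. \qed

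\begin{thebibliography}{99}\small

\bibitem{BHHJZ} Z. Bai, Z. Hou, J. Hu, D. Jiang and X. Zhang. Limiting canonical distribution of two large-dimensional random vectors. In \emph{Methodology and Applications of Statistics}. Springer, 2021.

\bibitem{BS} Z. Bai and J. W. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer, 2010.

\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33 (2005), 1643--1697.

\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234 (2023), 419--487.

\bibitem{BHPZ} Z. Bao, J. Hu, G. Pan and W. Zhou. Canonical correlation coefficients of high-dimensional Gaussian vectors: finite rank case. \emph{Ann. Statist.} 47 (2019), 612--640.

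\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41 (2012), 1704--1721.

\bibitem{BG} A. Bykhovskaya and V. Gorin. High-dimensional canonical correlation analysis. arXiv:2306.16393, version of August 2026.

\bibitem{CT} D. Chafa\"i and K. Tikhomirov. On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence. \emph{Probab. Theory Related Fields} 170 (2018), 847--889.

\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{Hotelling} H. Hotelling. Relations between two sets of variates. \emph{Biometrika} 28 (1936), 321--377.

\bibitem{HZBH} Z. Hou, X. Zhang, Z. Bai and J. Hu. Spiked eigenvalues of noncentral Fisher matrix with applications. \emph{Bernoulli} 29 (2023).

\bibitem{Johnstone} I. M. Johnstone. Multivariate analysis and Jacobi ensembles: largest eigenvalue, Tracy--Widom limits and rates of convergence. \emph{Ann. Statist.} 36 (2008), 2638--2716.

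\bibitem{KY} A. Knowles and J. Yin. The outliers of a deformed Wigner matrix. \emph{Ann. Probab.} 42 (2014), 1980--2031.

\bibitem{MM} R. Ma and T. Misiakiewicz. The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.

\bibitem{MY} Z. Ma and F. Yang. Sample canonical correlation coefficients of high-dimensional random vectors with finite rank correlations. \emph{Bernoulli} 29 (2023). arXiv:2102.03297.

\bibitem{Mathias} R. Mathias. Quadratic residual bounds for the Hermitian eigenvalue problem. \emph{SIAM J. Matrix Anal. Appl.} 19 (1998), 541--550.

\bibitem{PZH} Z. Pu, X. Zhang and J. Hu. Asymptotic theory for sample canonical direction alignment in high-dimensional spiked CCA. arXiv:2606.09153.

\bibitem{vSW} P. von Soosten and S. Warzel. Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24 (2019).

\bibitem{SV} N. Srivastava and R. Vershynin. Covariance estimation for distributions with $2+\e$ moments. \emph{Ann. Probab.} 41 (2013), 3081--3111.

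\bibitem{Wachter} K. W. Wachter. The limiting empirical measure of multiple discriminant ratios. \emph{Ann. Statist.} 8 (1980), 937--957.

\bibitem{WLZ} R. Wang, L. C. Lau and H. Zhou. Derandomizing matrix concentration inequalities from free probability. arXiv:2601.08111.

\bibitem{YangLocal} F. Yang. Sample canonical correlation coefficients of high-dimensional random vectors: local law and Tracy--Widom limit. \emph{Random Matrices Theory Appl.} 11 (2022).

\bibitem{Yang} F. Yang. Limiting distribution of the sample canonical correlation coefficients of high-dimensional random vectors. \emph{Electron. J. Probab.} 27 (2022), 1--71. arXiv:2103.08014.

\end{thebibliography}
\end{document}
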